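\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Lower bounds for Steklov eigenfunctions]{Lower bounds for Steklov eigenfunctions by an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\Omega,g)$ be a compact Riemannian manifold with boundary. For analytic $\Omega$, Galkowski and Toth proved optimal exponential lower bounds for Steklov eigenfunctions throughout the geometric neighbourhood of each boundary component. We give a short proof that uses only integration by parts and interior elliptic estimates. It applies to smooth manifolds and removes both error terms from their theorem. We also recover their bounds for Cauchy data and for restrictions to hypersurfaces.
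\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,g)$ be a compact, connected, smooth Riemannian manifold of dimension $n+1$. Write $M$ for its boundary and $\nu$ for the outward unit normal. A \emph{Steklov eigenfunction} with eigenvalue $h^{-1}>0$ is a nonzero solution $u_h\in C^\infty(\Omega)$ of
\begin{equation}\label{e:steklov}
\Delta_g u_h=0\ \text{ in }\Omega,\qquad h\partial_\nu u_h=u_h\ \text{ on }M.
\end{equation}

As $h\to0$ these functions concentrate at the boundary. Hislop and Lutzer \cite{HL} showed that they are $O(h^\infty)$ on compact subsets of the interior. In the analytic case the decay is exponential, by work of Polterovich, Sher and Toth \cite{PST} for surfaces and of Galkowski and Toth \cite{GT19} in all dimensions. This article concerns the lower bounds proved in \cite{GT21}.

To state them, let $N$ be a connected component of $M$, or a union of components. Let $r_{\max,N}$ be the largest $r$ for which
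$$
\varphi_N:N\times[0,r)\to\Omega,\qquad \varphi_N(x,s)=\exp_x(-s\nu),
$$
is a diffeomorphism onto its image. This image is the \emph{geometric neighbourhood} of $N$. In the Fermi coordinates $(x,s)$ we have $g=ds^2+g_s$, where $g_s$ is the metric on $H_s:=\varphi_N(N,s)$, and we put $\partial_\nu=-\partial_s$. On covectors, the second fundamental form of $H_s$ is
$$
Q(s,x,\xi)=\tfrac12\partial_s|\xi|^2_{g_s(x)}.
$$
Let $Q_{\sup,N}(s)$ be its maximum over $x\in N$ and $|\xi|_{g_s(x)}=1$. This is a continuous function of $s$, and we set
\begin{equation}\label{e:psi}
\psi_N(t)=\int_0^t\exp\Big(\int_0^sQ_{\sup,N}(\tau)\,d\tau\Big)ds.
\end{equation}

The main result of Galkowski and Toth \cite[Theorem 2]{GT21} is that, if $\Omega$, $g$ and $M$ are analytic, $0<t<r_{\max,N}$, $U$ is a tubular neighbourhood of $H_t$ and $\ep>0$, then for small $h$
\begin{equation}\label{e:GT}
\|e^{\psi_N(t)/h}u_h\|_{L^2(U)}\ge Ce^{-\ep/h}\big(\|u_h\|_{L^2(N)}-e^{-1/(Ch)}\|u_h\|_{L^2(M)}\big).
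\end{equation}
They first obtain a bound in a thin collar, using an analytic parametrix for the Poisson operator, an FBI transform and complex stationary phase. They then propagate it with a Carleman estimate and the upper bounds of \cite{GT19}.

The closest later work is that of Wang and Zhang \cite[Theorem 1]{WZ}, who treat $N=M$ on smooth manifolds. They combine Almgren's frequency function with the subprincipal symbol of the Dirichlet-to-Neumann operator and the sharp G\aa rding inequality. Their restriction bound covers all harmonic functions and loses only a constant factor. However, it does not apply to individual components of a disconnected boundary. Also, in terms of the principal curvatures $k_1\le\dots\le k_n$ of $H_s$, their weight uses $\max\sum_{j\le n}k_j-\min\sum_{j<n}k_j$, which can exceed $Q_{\sup,M}=\max k_n$.

We prove \eqref{e:GT} without pseudodifferential operators or analyticity. Our first result is a lower bound for the Cauchy data.

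\begin{theo}\label{t:cauchy}
Let $0<t_0\le r<r_{\max,N}$. There are $c,h_0>0$ such that, for $t_0\le t\le r$ and $0<h\le h_0$,
$$
e^{\psi_N(t)/h}\big(\|u_h\|_{L^2(H_t)}+\|h\partial_\nu u_h\|_{L^2(H_t)}\big)\ge c\,h^{1/2}\|u_h\|_{L^2(N)}.
$$
\end{theo}

This contains \cite[Theorem 3]{GT21}, where $\Omega$ is analytic, $N=M$, and $e^{-\ep/h}$ stands in place of $h^{1/2}$. Our second result follows at once. It is \eqref{e:GT} on a smooth manifold, without the factor $e^{-\ep/h}$ or the subtracted term.

\begin{theo}\label{t:tube}
Let $0<t<r_{\max,N}$ and let $U$ be an open neighbourhood of $H_t$. There is $h_0>0$ such that, for $0<h\le h_0$,
$$
\|e^{\psi_N(t)/h}u_h\|_{L^2(U)}\ge\|u_h\|_{L^2(N)}.
$$
\end{theo}

Finally, in two situations the normal derivative can be dropped from Theorem~\ref{t:cauchy}.

\begin{theo}\label{t:restrict}
{\rm(a)} Let $N=M$, $0<r<r_{\max,M}$ and $\ep>0$. There is $h_0>0$ such that, for $0\le t\le r$ and $0<h\le h_0$,
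$$
e^{\psi_M(t)/h}\|u_h\|_{L^2(H_t)}\ge e^{-\ep/h}\|u_h\|_{L^2(M)}.
$$
{\rm(b)} Let $\Omega$, $g$ and $M$ be analytic. There are $\ep_0,C>0$ with the following property. For every $N$ and $\ep>0$ there is $h_0>0$ such that, for $0\le t\le\ep_0$ and $0<h\le h_0$,
$$
e^{\psi_N(t)/h}\|u_h\|_{L^2(H_t)}\ge e^{-\ep/h}\|u_h\|_{L^2(N)}-Ce^{-1/(Ch)}\|u_h\|_{L^2(M)}.
$$
\end{theo}

Since $\psi_N(t)=t+O(t^2)$, part (b) gives \cite[Theorem 1]{GT21}.

\begin{rem}
The energy used below is a variant of the one with which Cardoso and Vodev \cite{CV} and Datchev \cite{Da} prove Carleman and resolvent estimates. The weight \eqref{e:psi}, and the device of making it slightly more convex, come from \cite{GT21}. The comparison of tangential and normal derivatives in Section~\ref{s:boundary} is a Rellich argument, used for the Steklov problem by H\"ormander (see \cite{GKLP}) and in \cite{PS,CGH}. Our observation is that this comparison already makes the energy positive at $N$, so that no local lower or upper bound is needed to start the propagation.
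\end{rem}

\subsection{Organization of the paper}
Section~\ref{s:ex} illustrates the statements and is not used later. Theorem~\ref{t:cauchy} is proved in Section~\ref{s:energy} by applying one identity twice, first with no weight and then with a weight close to $\psi_N/h$. Section~\ref{s:tube} deduces Theorem~\ref{t:tube}, and so completes the proof of \eqref{e:GT}. Theorem~\ref{t:restrict} is proved in Section~\ref{s:restrict}. No result of \cite{GT19,GT21,WZ} is used.

\section{Examples}\label{s:ex}

The following model cases also appear in \cite[Section 2]{GT21}.

\subsection{The disk}
On $\{|z|\le R\}\subset\mathbb C$ take $u_h=(z/R)^k$, with $h=R/k$. Here $Q_{\sup,M}(s)=(R-s)^{-1}$ and $\psi_M(t)=-R\log(1-t/R)$. Thus $|u_h|=e^{-\psi_M(t)/h}$ on $H_t$, and the weight cannot be lowered.

\subsection{The cylinder}
On $[-1,1]_z\times S^1_\theta$ take $u_h=\sinh(kz)e^{ik\theta}$, with $h^{-1}=k\coth k$. For $N=\{z=-1\}$ we have $r_{\max,N}=2$, and $u_h$ vanishes on $H_1$. The normal derivative in Theorem~\ref{t:cauchy} is therefore needed in general.

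\subsection{The annulus}
On $\{b\le|z|\le1\}$ the whole boundary has $r_{\max,M}=(1-b)/2$ and $\psi_M(t)=-\log(1-t)$. The inner circle $N$ has $r_{\max,N}=1-b$ and $\psi_N(t)=b\log(1+t/b)$. Working with this component alone gives both a smaller weight and a wider collar.

\section{A monotone energy: Proof of Theorem \ref{t:cauchy}}\label{s:energy}

\subsection{Notation}
We work in $N\times[0,r]$ and regard $u=u_h$ as a function of $s$ with values in $C^\infty(N)$. A prime denotes $\partial_s$. Let $d\mu$ be the volume measure of $g_0$. We write $\|\cdot\|$ for the norm of the fixed space $L^2(N,d\mu)$, and $\langle\cdot,\cdot\rangle$ for the real part of its inner product. Constants may depend on $g$, $t_0$ and $r$, but not on $u$, $h$, $s$ or $t$.

The volume measure of $g$ is $J\,d\mu\,ds$ with $J$ smooth and positive. Hence \eqref{e:steklov} gives
\begin{equation}\label{e:ode}
u''=Au-Xu,\qquad u'(0)=-h^{-1}u(0),
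\end{equation}
where $A=A(s)=-\operatorname{div}_\mu\nabla_{g_s}$ is symmetric on $L^2(N,d\mu)$, and $X$ is the vector field $\nabla_g\log J$. Put
$$
a(s)=\langle Au,u\rangle=\int_N|d_xu|_{g_s}^2\,d\mu,\qquad \mathcal Q(s)=\int_NQ(s,x,d_xu)\,d\mu,
$$
with $Q$ extended as a Hermitian form if $u$ is complex. Then $\frac12a'=\langle Au,u'\rangle+\mathcal Q$, and
\begin{equation}\label{e:basic}
\mathcal Q\le Q_{\sup,N}\,a,\qquad|\mathcal Q|\le Ca,\qquad\|Xu\|\le C(\|u'\|+a^{1/2}).
\end{equation}

\subsection{The energy identity}

\begin{lem}\label{l:identity}
For a real function $p\in C^1([0,r])$, put
$$
w=u'+pu,\qquad E_p=\|w\|^2+p^2\|u\|^2-a.
$$
Then
\begin{equation}\label{e:identity}
\tfrac12E_p'+pE_p=2p\|w\|^2+pp'\|u\|^2-\mathcal Q+\langle w,p'u-Xu\rangle.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $E_p$ and using \eqref{e:ode}, we find
\begin{align*}
\tfrac12E_p'&=\langle w,w'\rangle+\langle(p^2-A)u,u'\rangle+pp'\|u\|^2-\mathcal Q,\\
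w'&=pw-(p^2-A)u+p'u-Xu.
\end{align*}
Substitute the second line into the first. The two terms containing $p^2-A$ add up to
$$
\langle(p^2-A)u,u'-w\rangle=-p\langle(p^2-A)u,u\rangle=p\|w\|^2-pE_p,
$$
which gives \eqref{e:identity}.
\end{proof}

\subsection{The tangential derivative at the boundary}\label{s:boundary}
Fix $t\in[t_0,r]$. We may assume that
\begin{equation}\label{e:normal}
\|u(0)\|=1,\qquad D:=\|u\|_{L^2(H_t)}+\|h\partial_\nu u\|_{L^2(H_t)}\le1.
\end{equation}
Indeed, the estimate in Theorem~\ref{t:cauchy} is homogeneous, and it is trivial when $D\ge\|u(0)\|$ because $\psi_N\ge0$. Green's formula on $N\times[0,t]$ then gives
$$
\int_0^t\big(\|u'\|^2+a\big)ds\le C\int_{N\times[0,t]}|\nabla u|_g^2
=C\Big(h^{-1}+\Re\int_{H_t}\bar uu'\Big)\le Ch^{-1}.
$$
Apply Lemma~\ref{l:identity} with $p=0$. By \eqref{e:basic}, the function $E_0=\|u'\|^2-a$ satisfies $|E_0|+|E_0'|\le C(\|u'\|^2+a)$. Therefore
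\begin{equation}\label{e:rellich}
a(0)-h^{-2}=-E_0(0)=\frac1t\int_0^t\big((t-s)E_0\big)'\,ds\le C_0h^{-1}.
\end{equation}

\subsection{The weight: completion of the proof}
Let $K\ge1$ be a constant to be chosen, and let $h$ be so small that $\eta:=Kh\le1$. Define
$$
p(s)=\frac{1+\eta}{h}\,e^{2\eta s}\,\psi_N'(s),\qquad q(s)=Q_{\sup,N}(s)+\eta.
$$
By \eqref{e:psi}, $p'=(q+\eta)p$. Moreover $p\ge c_1/h$, where $c_1=\min_{[0,r]}\psi_N'>0$.

Put $Y=(p^2\|u\|^2+a)^{1/2}$. Since $u'=w-pu$, it follows from \eqref{e:basic} that
$$
\mathcal Q\le(q-\eta)a,\qquad\|p'u-Xu\|\le C_1(\|w\|+Y).
$$
Here $C_1$ is independent of $K$, because $\eta\le1$. Subtracting $qE_p$ from both sides of \eqref{e:identity}, we obtain
\begin{align*}
\tfrac12E_p'+(p-q)E_p&\ge(2p-q)\|w\|^2+\eta Y^2-C_1\|w\|(\|w\|+Y)\\
&\ge\Big(\frac{2c_1}{h}-q-C_1-\frac{C_1^2}{4Kh}\Big)\|w\|^2.
\end{align*}
Fix $K=\max\{1,C_0,C_1^2/(4c_1)\}$. The last line is then nonnegative for small $h$, so
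\begin{equation}\label{e:monotone}
E_p(0)\le E_p(t)\exp\Big(2\int_0^t(p-q)\,ds\Big).
\end{equation}

We estimate the three quantities in \eqref{e:monotone}. By \eqref{e:normal} and \eqref{e:rellich},
$$
E_p(0)\ge p(0)^2-a(0)\ge(2K-C_0)h^{-1}\ge h^{-1}.
$$
Next, $p=\psi_N'/h+O(1)$, $q=O(1)$ and $a\ge0$. Hence
$$
E_p(t)\le Ch^{-2}D^2,\qquad\int_0^t(p-q)\,ds\le\frac{\psi_N(t)}h+C.
$$
Thus $h\le Ce^{2\psi_N(t)/h}D^2$, which is Theorem~\ref{t:cauchy}.\qed

\begin{rem}
The proof uses \eqref{e:steklov} only in $N\times[0,t]$. This is why the other boundary components contribute no error term.
\end{rem}

\section{Lower bounds in tubes: Proof of Theorem \ref{t:tube}}\label{s:tube}

Choose $t_1\in(0,t)$ with $H_{t_1}\subset U$. The interior estimate for harmonic functions gives $\sup_{H_{t_1}}(|u_h|+|\nabla u_h|)\le C\|u_h\|_{L^2(U)}$. By Theorem~\ref{t:cauchy} at $t_1$,
$$
e^{\psi_N(t)/h}\|u_h\|_{L^2(U)}\ge c\,h^{1/2}e^{(\psi_N(t)-\psi_N(t_1))/h}\|u_h\|_{L^2(N)}.
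$$
Since $\psi_N(t)>\psi_N(t_1)$, the coefficient on the right exceeds $1$ for small $h$.\qed

\section{Lower bounds for restrictions: Proof of Theorem \ref{t:restrict}}\label{s:restrict}

\subsection{Removing the normal derivative}
Fix $0<r<r_1<r_{\max,N}$. Choose a closed Fermi collar of $M\setminus N$ that is disjoint from $N\times[0,r_1]$, and call its inner boundary $\Sigma$. If $N=M$, the collar and $\Sigma$ are empty. For $0\le t\le r$, let $V_t$ be the region left after removing this collar and $N\times[0,t]$ from $\Omega$. Then $\partial V_t=H_t\cup\Sigma$.

Let $\rho_t\ge0$ solve $-\Delta_g\rho_t=1$ in $V_t$, with $\rho_t=0$ on $\partial V_t$. The $V_t$ form a compact smooth family of domains, so $|\nabla\rho_t|\le C$ uniformly in $t$. Since $\Delta_g|u_h|^2\ge0$, Green's formula gives
\begin{equation}\label{e:subharmonic}
\int_{V_t}|u_h|^2\le\int_{\partial V_t}|u_h|^2\,|\nabla\rho_t|\le C\big(\|u_h\|^2_{L^2(H_t)}+\|u_h\|^2_{L^2(\Sigma)}\big).
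\end{equation}

Given $\ep>0$, choose $\delta>0$ such that $r+2\delta\le r_1$ and $\psi_N(t+\delta)\le\psi_N(t)+\ep/2$ for $0\le t\le r$. Interior estimates in $N\times(t,t+2\delta)\subset V_t$ bound the Cauchy data on $H_{t+\delta}$ by $C_\delta\|u_h\|_{L^2(V_t)}$. Apply Theorem~\ref{t:cauchy} on $[\delta,r+\delta]$ and use \eqref{e:subharmonic}. For small $h$, uniformly in $0\le t\le r$, we get
\begin{equation}\label{e:two}
e^{\psi_N(t)/h}\big(\|u_h\|_{L^2(H_t)}+\|u_h\|_{L^2(\Sigma)}\big)\ge e^{-\ep/h}\|u_h\|_{L^2(N)}.
\end{equation}
When $N=M$, this is part (a).

In the analytic case, Lemma~\ref{l:decay} below and interior estimates give
$$
\|u_h\|_{L^2(\Sigma)}\le Ce^{-c/h}\|u_h\|_{L^2(M)},
$$
with $c$ and $C$ independent of $\ep$. Choose $\ep_0\in(0,r]$ with $\psi_N(\ep_0)\le c/2$. Then \eqref{e:two} gives part (b). There are finitely many choices of $N$, so the constants can be taken independent of $N$.\qed

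\subsection{Interior decay in the analytic case}
The remaining lemma is a weak form of \cite[Theorem 1]{GT19}, needed only for part (b) with $N\ne M$. We include a proof without microlocal analysis. It combines repeated use of the boundary condition, as in \cite{HL}, with the parameter trick for proving analyticity \cite{An,EPS}.

\begin{lem}\label{l:decay}
Let $\Omega$, $g$ and $M$ be analytic, let $0<d<r_{\max,M}$, and let $\Omega_d=\Omega\setminus\varphi_M(M\times[0,d])$. There are $c,C>0$ such that, for small $h$,
$$
\|u_h\|_{L^2(\Omega_d)}\le Ce^{-c/h}\|u_h\|_{L^2(M)}.
$$
\end{lem}

\begin{proof}
Let $f\in C_c^\infty(\Omega_d)$ with $\|f\|_{L^2}=1$. Define $v_k\in C^\infty(\Omega)$ by
\begin{equation}\label{e:recursion}
\Delta_gv_0=f,\quad v_0|_M=0,\qquad\Delta_gv_{k+1}=0,\quad v_{k+1}|_M=\partial_\nu v_k.
\end{equation}
By Green's formula and \eqref{e:steklov},
$$
\int_\Omega fu_h=\int_Mv_1u_h=h\int_Mv_2u_h=\dots=h^{k-1}\int_Mv_ku_h.
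$$
It suffices to show, with $C_2$ independent of $f$, that
\begin{equation}\label{e:factorial}
\|v_k\|_{H^2(\Omega)}\le(C_2k)^k,\qquad k\ge1.
\end{equation}
The choice $k=\lfloor(eC_2h)^{-1}\rfloor$ then gives $|\int_\Omega fu_h|\le Ch^{-1}e^{-k}\|u_h\|_{L^2(M)}$, and the lemma follows by duality.

Choose analytic vector fields $Z_1,\dots,Z_m$ on $M$ that span every tangent space. The gradients of finitely many Laplace eigenfunctions of $M$ will do, since the eigenfunctions are analytic and their span is dense in $C^1(M)$. Let $\chi\in C_c^\infty([0,d))$ equal $1$ near $0$. For $y\in\R^m$, let $\Phi_y:\Omega\to\Omega$ be the time-one flow of $\chi(s)\sum y_jZ_j$. It is the identity on $\Omega_d$ and preserves $\partial_s$ near $M$. Hence the functions $W_k(y)=v_k\circ\Phi_y$ satisfy \eqref{e:recursion} with $\Delta_g$ replaced by the Laplacian $\Delta_y$ of $\Phi_y^*g$.

In the collar, $\Phi_y(x,s)=(\theta(x,\chi(s)y),s)$ with $\theta$ analytic. This has two consequences on a small polydisc $P\subset\mathbb C^m$ centred at $0$.
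\begin{enumerate}
\item[(i)] The coefficients of $\Delta_y$ extend holomorphically in $y$. The map $v\mapsto(\Delta_yv,v|_M)$ from $H^2(\Omega)$ to $L^2(\Omega)\times H^{3/2}(M)$ is invertible at $y=0$. It therefore has a bounded holomorphic inverse on $P$.
\item[(ii)] The map $B=\partial_y\theta$ is onto for small $y$. Let $b_1,\dots,b_m$ be the components of $B^*(BB^*)^{-1}\partial_x\theta$. These are one-forms on $M$, analytic in $(x,y)$, and so extend holomorphically to $y$ near $\overline P$. By the chain rule, for real $y\in P$ and $F\in C^\infty(M)$,
$$
d_x(F\circ\Phi_y)=\sum_jb_j\,\partial_{y_j}(F\circ\Phi_y)\quad\text{on }M.
$$
\end{enumerate}

By (i), $W_0$ extends to a holomorphic map $P\to H^2(\Omega)$, bounded independently of $f$. Suppose that $W_k$ extends holomorphically to $P$. Then $G=\partial_\nu W_k|_M$ is holomorphic with values in $H^{1/2}(M)$. By (ii), $d_xG=\sum b_j\partial_{y_j}G$ for real $y$, and hence on all of $P$. So $G$ is holomorphic with values in $H^{3/2}(M)$. By (i), $W_{k+1}$ also extends to $P$, and
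$$
\|W_{k+1}(y)\|_{H^2}\le C\Big(\|W_k(y)\|_{H^2}+\sum_j\|\partial_{y_j}W_k(y)\|_{H^2}\Big)
$$
with $C$ independent of $k$ and $y$. To bound $v_k=W_k(0)$, apply this $k$ times, each time reducing the radius of the polydisc by $1/(2k)$ of its original value. By Cauchy's inequality each step costs a factor of at most $Ck$. This proves \eqref{e:factorial}.
\end{proof}

\end{document}
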